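\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\IN}{m_{\mathrm{in}}}
\newcommand{\OUT}{m_{\mathrm{out}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\Z}{\mathbb{Z}}

\title{Fully Sparse Matrix Multiplication by Hashing Digits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
How much machinery does it take to exploit that a matrix product is sparse?
Abboud, Bringmann, Fischer and K\"unnemann showed that matrices with $\IN$ nonzeros whose product has $\OUT=\IN^r$ nonzeros can be multiplied in time $O(\IN^{\sigma+\eps})$, where $\sigma$ solves $\omega(\sigma-1,2-\sigma,1+r-\sigma)=\sigma$. Their algorithm is deterministic for Boolean matrices and randomized over arbitrary rings. The proofs known so far either approximate the output support recursively and derandomize a hashing step, or use compressed sensing based on explicit expanders.

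We prove both theorems with one elementary algorithm. It writes each output position as a string of constantly many digits, and runs through a fixed list of hash functions that treat each digit separately. Whenever an output entry is alone in its bucket, the entry is read off and removed. A short count in the prefix tree of the output support shows that this removes every entry. The algorithm need not know $\OUT$.
\end{abstract}

\section{Introduction}

In many uses of matrix multiplication, such as database joins and transitive closure, most entries of the factors and of the product are zero. The natural size parameters are then the number $\IN$ of nonzeros in the factors $A,B$ and the number $\OUT$ of nonzeros in $AB$. Abboud, Bringmann, Fischer and K\"unnemann~\cite{ABFK24} bounded the running time for every relation between these two parameters, in terms of the exponent $\omega(a,b,c)$ of dense rectangular matrix multiplication.

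Their argument has an easy part and a hard part. A heavy/light decomposition takes care of the sparse input. Almost all the work goes into the sparse output, whose nonzeros sit at unknown and possibly very unevenly distributed positions. This leads to the following question:
\begin{center}
\emph{Is there an elementary way to find the nonzeros of a sparse matrix product?}
\end{center}
We show that it suffices to try the hash functions from a short explicit list, in the right order.

\subsection{Previous Work}

Input sparsity was treated by Yuster and Zwick~\cite{YZ05}, and for rectangular matrices in~\cite{KSV06}. Compressing a sparse output by sketching appears in the work of Iwen and Spencer~\cite{IS09} and Pagh~\cite{Pag13}. We know of three ways to reach the bound of~\cite{ABFK24}; see Table~\ref{tab:proofs}.

\begin{table}[t]
\caption{Reductions from sparse output to small dense output that attain the bound of~\cite{ABFK24}.}
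\label{tab:proofs}
\small\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{p{.2\textwidth}p{.27\textwidth}p{.44\textwidth}}
\toprule
Source & Scope & Tools\\
\midrule
Abboud et al.~\cite{ABFK24} & Boolean, deterministic;\newline rings, randomized & Two support recursions; hashing by degree class; conditional expectations with segment trees\\
Bennett et al.~\cite{BGGW25} & rings, randomized & Expander-based compressed sensing; columnwise verification\\
Graia~\cite{Gra26} & rings, deterministic, given a bound on $\OUT$ & Two nested layers of expander-based compressed sensing\\
This paper & Boolean, deterministic;\newline rings, randomized & Peeling with a fixed list of hash functions\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Support Recursion}
The original proof~\cite{ABFK24} computes a superset of the support of $AB$ recursively, and then constructs hash functions tailored to that set. The Boolean theorem requires a near-linear-time derandomization of this construction. General rings require a second, branching recursion.

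\paragraph{Compressed Sensing}
Bennett, Gajulapalli, Golovnev and Warton~\cite{BGGW25} reproved the randomized theorem by decoding the columns of $AB$ from sketches and verifying the results. Graia~\cite{Gra26} replaced the verification by a second layer of sketching, and obtained a deterministic algorithm over all rings when a bound on $\OUT$ is given. Both reductions are short, but they rest on the decoder of Berinde et al.~\cite{BGIKS08} and on the Guruswami--Umans--Vadhan expanders~\cite{GUV09}, built from Parvaresh--Vardy codes. Two-sided sketches are also used by Bringmann, Fischer and Nakos~\cite{BFN26} for a robust version of the problem.

\subsection{Our Results}

We give a new proof of the two main theorems of~\cite{ABFK24} (Theorems~1.6 and~1.7 there). They are stated in terms of the following exponent.

\begin{definition}[Sparse Exponent~\cite{ABFK24}]\label{def:sigma}
For $r\in[0,2]$, let $\sigma(r)$ be the unique number $\sigma$ with
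\begin{equation}\label{eq:sigma}
\omega(\sigma-1,\;2-\sigma,\;1+r-\sigma)=\sigma .
\end{equation}
\end{definition}

\begin{theorem}[Boolean Matrices]\label{thm:boolean}
For every $\eps>0$ there is a deterministic algorithm for sparse Boolean matrix multiplication that, for every $r\in[0,2]$, takes time $O(\IN^{\sigma(r)+\eps})$ on instances with $\OUT\le\IN^r$.
\end{theorem}

\begin{theorem}[Arbitrary Rings]\label{thm:ring}
For every ring $R$ and every $\eps>0$ there is a randomized algorithm for sparse matrix multiplication over $R$ that, for every $r\in[0,2]$, takes time $O(\IN^{\sigma(r)+\eps})$ on instances with $\OUT\le\IN^r$.
\end{theorem}

The algorithms are told neither $r$ nor $\OUT$. They are in fact the same algorithm, except for how they test whether a set of positions contains a nonzero. The proof needs no recursion, no adaptive choice of hash functions, no expanders and no sparse recovery theorem. We use only Bertrand's postulate and the textbook properties of $\omega(\cdot,\cdot,\cdot)$ without proof.

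\subsection{Technical Overview}

\paragraph{Step 1: Output Densification}
Suppose we hash the position $(i,j)$ to the bucket $(f(i),g(j))$. The sums of $AB$ over all buckets then form a single matrix product: add up the rows of $A$ according to $f$ and the columns of $B$ according to $g$. This product has $O(\OUT)$ entries if there are $O(\OUT)$ buckets. A nonzero that is alone in its bucket can be read off and subtracted.

Which hash functions should we use? Consider a nonzero whose row has $d$ nonzeros, and suppose all sparser rows have been cleared. Then at most $\OUT/d$ rows remain. Hashing rows to $O(\OUT/d)$ values and columns to $O(d)$ values isolates our nonzero with constant probability. However, there are too many seeds to try them all.

Our idea is to apply the same reasoning to $L=O(1/\eps)$ short digits in place of the two long indices $i$ and $j$. Let $n_t$ be the number of nonzeros that share the first $t$ digits with our position. If we clear sparser subtrees of the prefix tree first, then the $t$-th digit has only about $n_{t-1}/n_t$ competitors, so it can be hashed to $O(n_{t-1}/n_t)$ values. The number of buckets telescopes to $O(n_0)=O(\OUT)$. A union bound lets all digits share one seed, and this seed is just one digit long. So we can try all seeds, together with all ways to round the $n_t$ to powers of two.

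\paragraph{Step 2: Input-Sparse Matrix Multiplication}
The resulting small products are computed by a heavy/light decomposition. This step and its analysis by convexity are those of~\cite{ABFK24}, following~\cite{YZ05,KSV06}. We include the short proof.

\paragraph{Origins of the Ideas}
Our contribution is the isolation lemma (Lemma~\ref{lem:isolation}), which we have not seen before, and the proof built on it. Its ingredients have precedents. Trading the number of rows against their density is central to~\cite{ABFK24}. Clearing sparse lines first, as in the two-index argument above, is done in~\cite{BGGW25,Gra26}, and the two-sided sketches of~\cite{Gra26} are the closest to ours. Peeling singleton buckets is how invertible Bloom lookup tables are decoded~\cite{GM11}, and reading an index digit by digit is standard in sparse recovery. Peeling leaves off the prefix tree of a support occurs in sparse Fourier transforms~\cite{KVZ19,BKM21}. Hashing all blocks of a string with one seed is familiar from block-source extraction; see~\cite{CV08}. The hash function for a single digit is from~\cite{CW79,FKS84}, and our randomized test is a two-sided version of Freivalds' test~\cite{Fre79}.

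\subsection{Outline}
Section~\ref{sec:prelim} fixes conventions. Sections~\ref{sec:dens} and~\ref{sec:complete} carry out the two steps, and Section~\ref{sec:concl} lists open problems.

\section{Preliminaries}\label{sec:prelim}

We write $m=\IN$ and assume $m\ge2$. Logarithms are binary, and $\tO(\cdot)$ hides powers of $\log m$. Hidden constants and powers may depend on $\eps$ and on the ring, but not on $r$.

\paragraph{Dense Matrix Multiplication}
Let $\omega(a,b,c)$ be the exponent of multiplying an $n^a\times n^b$ by an $n^b\times n^c$ matrix over the ring at hand, which is $\Z$ in the Boolean case. We follow the conventions of~\cite{ABFK24} and rely on the same classical properties.

\begin{fact}[\cite{LR83,Bla13}]\label{fact:omega}
On nonnegative arguments, $\omega$ is symmetric, nondecreasing, positively homogeneous and subadditive, and $a+c\le\omega(a,b,c)\le a+b+c$.
\end{fact}

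In particular $\omega$ is convex, and raising one argument by $\delta$ raises $\omega$ by at most $\delta$. Hence for each $\eps>0$ a single algorithm multiplies matrices with dimensions at most $m^a,m^b,m^c$ in time $O(m^{\omega(a,b,c)+\eps})$, uniformly for $a,b,c\in[0,2]$. It rounds the three exponents up to multiples of $\eps/4$ and calls one of finitely many dense algorithms.

\paragraph{Sparse Matrix Multiplication}
Matrices are lists of their nonzero entries. We treat $\OUT\ge1$ as an unknown upper bound on the number of nonzeros of $AB$. After deleting unused indices and relabeling the others by sorting, we may assume that all dimensions of $A$ and $B$ are at most $m$. In particular, we may take $\OUT\le m^2$.

\paragraph{Machine Model}
We use a word RAM with unit-cost ring operations and zero tests. A randomized algorithm returns the correct answer within the stated time \emph{with high probability}, that is, with probability $1-m^{-c}$ for any desired constant $c$. For a given $r$, the time bound can be made worst-case by aborting long runs.

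\section{Output Densification}\label{sec:dens}

This section reduces the problem to products with at most $\OUT$ entries, zero or not.

\begin{lemma}[Densification]\label{lem:dens}
Let $R$ be a ring, let $\eps>0$, and let $\mathcal A$ be a deterministic algorithm for matrix multiplication over $R$. Let $T\ge m+\OUT$ bound the running time of $\mathcal A$ on all $x\times y$ by $y\times z$ instances with at most $m$ nonzeros, $y\le m$ and $xz\le\OUT$. Then $AB$ can be computed in randomized time $O(m^\eps T)$, without knowing $\OUT$ or $T$. For nonnegative integer matrices the algorithm is deterministic.
\end{lemma}

Let $\ell=\lceil3/\eps\rceil$ and $L=2\ell$. By Bertrand's postulate there is a prime $q$ with $m^{1/\ell}\le q\le4m^{1/\ell}$, and we find one by trial division. Put $\Sigma=\{0,\dots,q-1\}$. We name the rows and columns of $AB$ by strings in $\Sigma^\ell$, padding with zero rows and columns; note that $|\Sigma^\ell|=O(m)$. A \emph{position} $u=(i,j)$ is then a string $u_1\cdots u_L\in\Sigma^L$. Let $S\subseteq\Sigma^L$ be the set of positions where $AB$ is nonzero.

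\subsection{Isolation}

A \emph{profile} is a sequence of integers $s=(s_0,\dots,s_L)$ with $2\log m\ge s_0\ge\dots\ge s_L=0$. There are $\tO(1)$ profiles, and we order them lexicographically by $\preceq$. For a profile $s$ and a \emph{seed} $\lambda\in\{1,\dots,q-1\}$, define
\[
h_{s,\lambda}(u)=\bigl((\lambda u_t\bmod q)\bmod w_t\bigr)_{t=1}^{L},
\qquad\text{where } w_t=4L\cdot2^{s_{t-1}-s_t}.
\]
The preimages of the $w_1\cdots w_L=(4L)^L\,2^{s_0}$ possible values are the \emph{buckets} of $h_{s,\lambda}$.

For the analysis, we assign to each $u\in S$ the profile $\pi(u)$ given by
\[
\pi_t(u)=\bigl\lfloor\log|\{v\in S: v_1\cdots v_t=u_1\cdots u_t\}|\bigr\rfloor
\qquad(0\le t\le L).
\]
Note that $\pi_0(u)=\lfloor\log|S|\rfloor$ for all $u\in S$.

\begin{lemma}[Isolation]\label{lem:isolation}
Let $u\in S$ and $s=\pi(u)$. There is a seed $\lambda$ such that $h_{s,\lambda}(v)\ne h_{s,\lambda}(u)$ for all $v\in S\setminus\{u\}$ with $\pi(v)\succeq s$.
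\end{lemma}

\begin{proof}
Among these $v$, consider the ones that first differ from $u$ in digit $t$, and let $V_t$ be the set of their $t$-th digits. Such a $v$ has the same first $t-1$ digits as $u$, so $\pi(v)$ agrees with $s$ in the entries $0,\dots,t-1$. As $\pi(v)\succeq s$, we get $\pi_t(v)\ge s_t$. Thus for each $d\in V_t$, at least $2^{s_t}$ elements of $S$ begin with $u_1\cdots u_{t-1}d$. Fewer than $2^{s_{t-1}+1}$ elements begin with $u_1\cdots u_{t-1}$, and so
\[
|V_t|<2^{s_{t-1}+1-s_t}=\frac{w_t}{2L}.
\]
Call $\lambda$ \emph{bad} for $t$ and $d\in V_t$ if $(\lambda d\bmod q)-(\lambda u_t\bmod q)$ is divisible by $w_t$. This difference is nonzero and has absolute value at most $q-1$. Since $q$ is prime and $d\ne u_t$, it also determines $\lambda$. Hence at most $2(q-1)/w_t$ seeds are bad for $t$ and $d$. The total number of bad seeds is at most
\[
\sum_{t=1}^L|V_t|\cdot\frac{2(q-1)}{w_t}<q-1.
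\]
Any remaining seed separates each $v$ from $u$ in the first digit where they differ.
\end{proof}

\subsection{Inspecting the Buckets}

The algorithm stores the entries found so far in a matrix $C$. We write $D=AB-C$ for the residual, which is never computed explicitly, and $D(U)=\sum_{u\in U}D[u]$ for a set $U$ of positions. A \emph{rectangle} is a set $I\times J$ with $I,J\subseteq\Sigma^\ell$. In the next two lemmas we fix a function $h_{s,\lambda}$. The time bounds assume that $2^{s_0}\le\OUT$ and that $C$ has at most $\OUT$ nonzeros.

\begin{lemma}[Bucket Sums]\label{lem:sums}
Given a rectangle $P=I\times J$, we can compute $D(U\cap P)$ for all buckets $U$ in total time $\tO(T)$.
\end{lemma}

\begin{proof}
Since digits are hashed separately, $h_{s,\lambda}(i,j)=(f(i),g(j))$ for suitable $f$ and $g$. In time $\tO(m)$, form the matrices
\[
A'[b,k]=\sum_{i\in I:\,f(i)=b}A[i,k],
\qquad
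B'[k,b']=\sum_{j\in J:\,g(j)=b'}B[k,j].
\]
They have at most $m$ nonzeros in total, and $(A'B')[b,b']$ is the sum of $AB$ over the part of bucket $(b,b')$ that lies in $P$. The product $A'B'$ has $(4L)^\ell\,2^{s_0-s_\ell}$ rows and $(4L)^\ell\,2^{s_\ell}$ columns. So it consists of $O(1)$ blocks with $2^{s_0}\le\OUT$ entries each, which we compute by $\mathcal A$. Finally, we subtract each nonzero of $C$ in $P$ from the sum of its bucket.
\end{proof}

\begin{lemma}[Inspection]\label{lem:inspect}
In time $\tO(qT)$ we can decide for every bucket whether it contains zero, one or several nonzeros of $D$, and in the case of one, find its position and value. This is deterministic if $D$ is a nonnegative integer matrix, and succeeds with high probability over any ring.
\end{lemma}

\begin{proof}
For a rectangle $P$, we first show how to test, for all buckets $U$ at once, whether $W=U\cap P$ contains a nonzero of $D$. If $D$ is nonnegative, this is the case exactly when $D(W)\ne0$, so one call to Lemma~\ref{lem:sums} suffices.

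Over a ring, choose a rectangle $Q$ by a fair coin for each row and each column, and compute the sums $D(W\cap Q)$ by applying Lemma~\ref{lem:sums} to $P\cap Q$. If $D$ vanishes on $W$, the sum is zero. Suppose instead that $D[i,j]\ne0$ with $(i,j)\in W$. Fix all coins except the coins $\xi,\eta\in\{0,1\}$ of row $i$ and column $j$. Then
\[
D(W\cap Q)=d_0+\xi d_1+\eta d_2+\xi\eta\,D[i,j]
\]
for fixed $d_0,d_1,d_2\in R$. The alternating sum of the four possible values is $D[i,j]$, so at least one of them is nonzero. Thus we see a nonzero sum with probability at least $1/4$. There are $O(m^2)$ buckets, so after $O(\log m)$ repetitions all answers are correct with high probability.

Now run this test for the $Lq$ rectangles $\{u:u_t=d\}$ with $1\le t\le L$ and $d\in\Sigma$. For each bucket $U$ and each $t$, we learn the set of $t$-th digits of the nonzero positions in $U$. If these sets are empty, $U$ has no nonzero. If some set has two elements, $U$ has several. Otherwise $U$ has exactly one nonzero, the sets spell out its position, and its value is $D(U)$, which one more call to Lemma~\ref{lem:sums} provides.
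\end{proof}

\subsection{Peeling}

The reduction is Algorithm~\ref{alg:peel}. We call an iteration of the inner loop a \emph{round}.

\begin{algorithm}[ht]
\caption{Computes $AB$ by peeling; see Lemma~\ref{lem:dens}.}\label{alg:peel}
\begin{algorithmic}[1]
\State $C\gets0$
\For{each profile $s$, in increasing lexicographic order}
  \For{$\lambda\gets1,\dots,q-1$}
    \State Inspect the buckets of $h_{s,\lambda}$ for $D=AB-C$ (Lemma~\ref{lem:inspect})
    \State Set $C[u]\gets D[u]$ for each nonzero $D[u]$ that was alone in its bucket
    \State \textbf{if} no bucket contained several nonzeros \textbf{then return} $C$
  \EndFor
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Lemma~\ref{lem:dens}]
Assume first that all inspections are correct. Then the algorithm only ever copies entries of $AB$ to $C$. So $D$ is always $AB$ with some entries \emph{removed}, that is, set to zero, and $C$ has at most $\OUT$ nonzeros. The algorithm returns in a round exactly if $D=0$ after that round, so its output is correct.

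We claim that each $u\in S$ is removed no later than in the rounds of profile $s=\pi(u)$. By induction along $\preceq$, when these rounds begin, all remaining $v\in S$ satisfy $\pi(v)\succeq s$. In the round with the seed from Lemma~\ref{lem:isolation}, $u$ is therefore alone in its bucket, unless it was removed earlier. This proves the claim.

It follows that the algorithm returns before it reaches a profile with $s_0>\log|S|$. (If $S=\emptyset$, it returns in the first round, where $s_0=0$.) Thus $2^{s_0}\le\OUT$ in every round, and each round takes time $\tO(qT)$. There are $\tO(q)$ rounds, so the total time is $\tO(q^2T)\le O(m^\eps T)$.

It remains to justify the assumption. For nonnegative integer matrices, correct inspections keep $D$ nonnegative, so by induction the deterministic inspection is always correct. Over a ring, we use fresh coins in every round and take a union bound over the $\tO(q)$ rounds.
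\end{proof}

\section{The Complete Algorithm}\label{sec:complete}

We now supply the algorithm $\mathcal A$, following~\cite{ABFK24}. Fix $r\in[0,2]$ and let $\sigma$ be any solution of~\eqref{eq:sigma}, with all three arguments nonnegative. Section~\ref{sec:exponent} confirms that there is exactly one.

\subsection{Input-Sparse Matrix Multiplication}

\begin{lemma}\label{lem:convex}
We have $\max\{1,r\}\le\sigma\le1+\frac r2$, and $\omega(a,2-\sigma,r-a)\le\sigma$ for all $a\in[\sigma-1,\,1+r-\sigma]$.
\end{lemma}

\begin{proof}
We have $\sigma-1\ge0$, and the bounds in Fact~\ref{fact:omega} turn~\eqref{eq:sigma} into $r\le\sigma\le2+r-\sigma$. The function $a\mapsto\omega(a,2-\sigma,r-a)$ is convex. By~\eqref{eq:sigma} and symmetry, it equals $\sigma$ at both ends of the interval.
\end{proof}

\begin{lemma}[Small Products]\label{lem:input}
For every $\eps>0$ there is a deterministic algorithm, independent of $r$, that multiplies $A\in R^{x\times y}$ and $B\in R^{y\times z}$ in time $\tO(m^{\sigma+\eps})$ if they have at most $m$ nonzeros, $y\le m$ and $xz\le m^r$.
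\end{lemma}

\begin{proof}
Let $\alpha_k$ and $\beta_k$ count the nonzeros in column $k$ of $A$ and in row $k$ of $B$. Given a threshold $\Delta$, call $k$ \emph{light} if $\min\{\alpha_k,\beta_k\}\le\Delta$, and \emph{heavy} otherwise. We add the contributions of the light indices to an $x\times z$ array one product at a time. This takes $\sum_{k\text{ light}}\alpha_k\beta_k\le\Delta\sum_k(\alpha_k+\beta_k)\le\Delta m$ multiplications. The at most $m/\Delta$ heavy indices are handled by one dense product.

Suppose that $m^{\sigma-1}\le\Delta<2m^{\sigma-1}$. Then the array and the light indices cost $O(m^r+\Delta m)=O(m^\sigma)$. If there is a heavy index, then $x,z>m^{\sigma-1}$. Writing $x=m^a$, we get $z\le m^{r-a}$ and $\sigma-1\le a\le1+r-\sigma$. By Lemma~\ref{lem:convex}, the dense product costs $O(m^{\omega(a,2-\sigma,r-a)+\eps})\le O(m^{\sigma+\eps})$.

To avoid knowing $\sigma$, we interleave the computations for all powers of two $\Delta\le2m$ and stop when the first one finishes.
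\end{proof}

\subsection{Sparse Matrix Multiplication}

\begin{proof}[Proof of Theorems~\ref{thm:boolean} and~\ref{thm:ring}]
Let $\OUT\le m^r$. Apply Lemma~\ref{lem:dens} to the algorithm of Lemma~\ref{lem:input}. Since $\sigma\ge\max\{1,r\}$, we can take $T=\tO(m^{\sigma+\eps})$, and the total time is $O(m^{\sigma+3\eps})$. Replacing $\eps$ by $\eps/3$ proves Theorem~\ref{thm:ring}.

For Theorem~\ref{thm:boolean}, multiply the given $0/1$ matrices over $\Z$ with the deterministic version, and replace each nonzero of the result by $1$. The integer and Boolean products have the same support, and the matrices and bucket sums in the reduction have $O(\log m)$-bit entries.
\end{proof}

\subsection{The Exponent Is Well-Defined}\label{sec:exponent}

\begin{lemma}
For each $r\in[0,2]$, equation~\eqref{eq:sigma} has exactly one solution.
\end{lemma}

\begin{proof}
The left side of~\eqref{eq:sigma} is continuous for $\sigma\in[1,1+\frac r2]$. By Fact~\ref{fact:omega}, it is at least $1$ at the left end and at most $1+\frac r2$ at the right end, so a solution exists. Suppose that $\sigma<\sigma'$ are both solutions. Both are at most $1+\frac r2$, so $a=\sigma'-1$ lies in $[\sigma-1,1+r-\sigma]$. Monotonicity and Lemma~\ref{lem:convex} give
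$\sigma'=\omega(a,2-\sigma',r-a)\le\omega(a,2-\sigma,r-a)\le\sigma$, a contradiction.
\end{proof}

\section{Conclusions and Open Problems}\label{sec:concl}

The proof above gives both main theorems of~\cite{ABFK24} in full. Two refinements known from the earlier proofs are not covered by our method.

\paragraph{Polylogarithmic Overhead?}
Lemma~\ref{lem:dens} loses a factor $m^\eps$. This does not affect the theorems, but for integer matrices the corresponding reduction in~\cite{ABFK24} loses only a polylogarithmic factor. Can an equally elementary fixed list of hash functions achieve that?

\paragraph{Deterministic Peeling over Rings}
Our hash functions depend neither on the matrix entries nor on the ring, and randomness enters only in the test of Lemma~\ref{lem:inspect}. Given a bound on $\OUT$, can this test be avoided in a simple way? That would give an expander-free proof of Graia's deterministic theorem~\cite{Gra26}.

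\end{document}
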